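\documentclass[12pt]{amsart}

\usepackage{amssymb}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Sums of ideals and torus degenerations]
{The log canonical threshold of a sum of ideals and torus degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a point $x$ on a complex klt pair, we determine the least integer $h$
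such that
$$\lct(\fa_1+\cdots+\fa_r)=\max_{|I|\leq h}\ \lct\Big(\sum_{i\in I}\fa_i\Big)$$
for all nonzero ideals $\fa_1,\ldots,\fa_r$ vanishing at $x$. It is the
largest rational rank of a valuation that degenerates the singularity to
a klt cone. In particular, $h=1$ exactly for weakly exceptional singularities.

We then relate Shokurov's complexity to torus actions, for all values of the
complexity. A log Fano pair of dimension $n$ with a boundary of
complexity $c$ degenerates to a log Fano pair with an effective action of a
torus of dimension at least $n-c$. On any normal projective variety, an
extremal Calabi--Yau boundary has at most $\rho+\reg+1$ components.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\Delta)$ be a complex klt pair of dimension $n\geq 2$ and let $x\in X$
be a closed point. The first invariant that one reads off the multiplier ideals
of an ideal $\fa$ vanishing at $x$ is the coefficient at which they become
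nontrivial at $x$. This is the log canonical threshold
$$\lct(\fa)=\min_E\frac{A(E)}{\ord_E(\fa)},$$
where $E$ runs over the prime divisors over $X$ whose center contains $x$, and
$A(E)$ is the log discrepancy of $E$ with respect to $(X,\Delta)$. For several
ideals one has the LCT-polytope (see \cite{LM})
$$P(\fa_1,\ldots,\fa_r)=\Big\{t\in\RR_{\geq 0}^r\ \Big|\
\sum_i t_i\ord_E(\fa_i)\leq A(E)\ \text{ for all such }E\Big\}.$$

Musta\c{t}\u{a} showed in \cite{Mus} that on a smooth variety the multiplier
ideals of a sum are controlled by those of the summands. Takagi \cite{Tak} and
Jow and Miller \cite{JM} obtained an equality, valid also on singular
varieties. For thresholds, the summation formula reads
\begin{equation}\label{summation}
\lct(\fa_1+\cdots+\fa_r)=\max\{t_1+\cdots+t_r\mid t\in P(\fa_1,\ldots,\fa_r)\}.
\end{equation}

This formula does not say how many summands can contribute at the same time,
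and the answer depends on the singularity. In the plane both coordinates are
needed to reach the threshold of the maximal ideal. On a Du Val singularity of
type $D$ or $E$, a single summand is always enough.

\smallskip

We show that the number of summands measures how much torus symmetry the
singularity can acquire by degeneration. A quasi-monomial valuation $v$
centered at $x$ is called \emph{special} if $\gr_v\cO_{X,x}$ is finitely
generated and the induced pair $(X_v,\Delta_v)$, with
$X_v=\Spec\gr_v\cO_{X,x}$, is klt (see \cite{XZ}). In this case $(X,\Delta)$
degenerates to $(X_v,\Delta_v)$, and the grading gives an effective action on
this pair of a torus whose dimension is the rational rank of $v$. We define the
\emph{rank} $\rk(X,\Delta,x)$ to be the largest rational rank of a special
valuation. It lies between $1$ and $n$. Our main result is the following.

\begin{theorem}\label{helly}
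Let $h=\rk(X,\Delta,x)$. If $\fa_1,\ldots,\fa_r$ are nonzero ideals vanishing
at $x$, then
\begin{equation}\label{few}
\lct(\fa_1+\cdots+\fa_r)=\max_{1\leq |I|\leq h}\
\lct\Big(\sum_{i\in I}\fa_i\Big).
\end{equation}
No smaller integer $h$ has this property, even for principal ideals.
\end{theorem}

The divisors $E$ for which $\ord_E$ is special are the Koll\'ar components,
that is, the exceptional divisors of plt blow-ups of $x$ (see \cite{LX}). The
singularity is \emph{weakly exceptional} if it has only one Koll\'ar component
(see \cite{Pro}). The extreme values of the rank give two criteria.

\begin{corollary}\label{extreme}
{\rm (i)} The singularity is weakly exceptional if and only if
$\lct(\fa+\fb)=\max\{\lct(\fa),\lct(\fb)\}$ for all nonzero ideals $\fa$ and
$\fb$ vanishing at $x$.

{\rm (ii)} There is a special valuation $v$ of rational rank $n$ (so that $X_v$
is toric) if and only if there are functions $f_1,\ldots,f_n$ vanishing at $x$
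such that $\lct(f_1,\ldots,f_n)$ drops whenever one of them is omitted.
\end{corollary}

\smallskip

The second part of the paper concerns complexity. Consider a divisor
$B=\sum_ib_iB_i$ with positive coefficients. Put $|B|=\sum_ib_i$, and let
$\rho$ be the rank of the group of divisor classes generated by the $B_i$. The
complexity of $B$ is $c=n+\rho-|B|$. Shokurov conjectured in \cite{Sho} that if
$(X,B)$ is log canonical and $-(K_X+B)$ is nef, then $c\geq 0$, and that small
complexity characterizes toric varieties. Brown, McKernan, Svaldi and Zong
\cite{BMSZ} proved that $X$ is toric when $c<1$. The local case is due to
Moraga and Svaldi \cite{MS}.

We prove a statement of this kind for every value of $c$. For a log Fano pair,
special valuations are defined as above, using $X_v=\Proj\gr_vR$, where $R$ is
the anticanonical ring (see \cite{LXZ}). The pair $(X_v,\Delta_v)$ is again log
Fano. The rank $\rk(X,\Delta)$ is defined as before, and it is $0$ if no
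nontrivial valuation is special.

\begin{theorem}\label{degeneration}
Let $(X,\Delta)$ be a log Fano pair of dimension $n$. Let $B=\sum_ib_iB_i$,
where $b_i\in\QQ_{>0}$ and the $B_i$ are nonzero effective Weil divisors
generating a subgroup of rank $\rho$ in ${\rm Cl}(X)$. If $(X,\Delta+B)$ is log
canonical and $-(K_X+\Delta+B)$ is nef, then
$$\rk(X,\Delta)\geq |B|-\rho.$$
Hence $(X,\Delta)$ degenerates to a log Fano pair with an effective action of a
torus of dimension at least $n-c$.

The same inequality holds for the rank of a klt singularity $x\in(X,\Delta)$,
if the $B_i$ pass through $x$, the pair $(X,\Delta+B)$ is log canonical at $x$,
and $\rho$ is computed in ${\rm Cl}(\cO_{X,x})$.
\end{theorem}

Without positivity, the role of the rank is played by Shokurov's regularity.
Let $X$ be a normal projective variety. An effective $\RR$-divisor $B$ is a
\emph{Calabi--Yau boundary} if $(X,B)$ is log canonical and $K_X+B\equiv 0$.
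Its regularity $\reg(X,B)$ is the dimension of the dual complex of a dlt
modification (see \cite{dFKX}), with $\reg(X,B)=-1$ in the klt case. Its
coregularity is $\dim X-1-\reg(X,B)$ (see \cite{Mor}).

\begin{theorem}\label{CY}
Let $B_1,\ldots,B_r$ be distinct prime divisors on a normal projective variety
$X$. Let $\rho$ be the dimension of their span modulo numerically trivial
$\RR$-Cartier divisors. The Calabi--Yau boundaries supported on $\sum_iB_i$
form a rational polytope, and every vertex $B$ of this polytope has at most
$$\rho+\reg(X,B)+1$$
components.
\end{theorem}

This contains the inequality $c\geq 0$ for Calabi--Yau boundaries and refines
it. Every such boundary of complexity $c$ supports one of coregularity at most
$c$ (see Corollary~\ref{coregularity}).

\bigskip

Let us explain how Theorem~\ref{helly} is proved. On a log resolution, the
right hand side of (\ref{summation}) is a linear program with one constraint
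for each divisor. At a vertex with $k$ nonzero coordinates, at least $k$
constraints are equalities. The corresponding divisors need not meet. We
therefore perturb the program by a small anti-ample divisor. After this, a
Koszul complex shows that they have a common point, and a general monomial
valuation along them is special by the finite generation theorem of Xu and
Zhuang. Conversely, a special valuation of rational rank $k$ gives an ample
divisor that can be tilted in $k$ directions. The tilted divisors define $k$
ideals, none of which can be omitted from the sum.

Theorem~\ref{degeneration} comes from a similar program with $\rho$ additional
equations. In Theorem~\ref{CY} the perturbation is not available. We show
instead that a numerically trivial divisor supported on the boundary is
determined, along all log canonical places, by its behaviour near one minimal
log canonical center.

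\smallskip

\subsection{Earlier work and scope}
The deep inputs are the finite generation theorems of \cite{LXZ} and \cite{XZ}
and the connectedness theorem of \cite{Bir} and \cite{FS}. They are stated
below as Theorems~\ref{fg} and~\ref{connectedness}. The perturbation is the
usual tie-breaking device, and Lemma~\ref{simplex} is a known form of the
Koll\'ar--Shokurov connectedness principle. Proposition~\ref{propagation} is
modelled on Koll\'ar's linking of minimal log canonical centers
\cite[\S 4.4]{Kol}.

Enwright and Figueroa \cite{EF} proved that Calabi--Yau boundaries of
complexity zero are averages of toric boundaries. Theorem~\ref{CY} gives a
decomposition in every complexity. Other relations between complexity and dual
complexes are found in \cite{MM}. Perturbations $B\pm\epsilon\Gamma$ of dlt
boundaries are used in \cite{OC} to study the fractional components of optimal
boundaries on Fano varieties.

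Our results concern the first jump only, and we do not determine the analogue
of $h$ for the higher multiplier ideals. Theorem~\ref{degeneration} produces a
torus action on a degeneration and not on $X$ itself, so it does not replace
the theorem of \cite{BMSZ} when $c<1$.

\section{The log canonical threshold of a sum of ideals}

The ground field is the field of complex numbers, and our terminology for pairs
is that of \cite{Kol}. Since the first two lemmas will also serve for Fano
varieties, we allow two cases. In the \emph{local case}, $(X,\Delta)$ is an
affine klt pair of dimension $n\geq 2$ and $x$ is a closed point with ideal
$\fm$. We shrink $X$ around $x$ when convenient, and all ideals are nonzero and
contained in $\fm$. In the \emph{global case}, $(X,\Delta)$ is a projective klt
pair with $-(K_X+\Delta)$ ample. In both cases $\Delta$ is an effective
$\QQ$-divisor. For $t\in\RR^r$ we put $|t|=\sum_it_i$.

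If $\pi\colon Y\to X$ is projective and birational, with $Y$ normal, we write
$K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. A prime divisor $E$ has coefficient $1-A(E)$
in $\Delta_Y$. When we choose a log resolution of $X$, we take a composition of
blow-ups whose centers lie over a subset of codimension at least two. There is
then an effective exceptional divisor $Q$ such that $-Q$ is $\pi$-ample.

By a \emph{Fano model} we mean a projective log resolution $\pi\colon Y\to X$
of $(X,\Delta)$, together with a $\QQ$-divisor $\Theta\geq\Delta_Y$, such that:
\begin{itemize}
\item the exceptional locus and the supports of $\Delta_Y$ and $\Theta$ form a
simple normal crossing divisor;
\item all coefficients of $\Theta$ are at most $1$;
\item $-(K_Y+\Theta)$ is ample.
\end{itemize}
The \emph{marked components} are the components of $\Theta$ with coefficient
$1$. In the local case we count only those whose image contains $x$, and the
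last condition says that $-(\Theta-\Delta_Y)$ is $\pi$-ample.

\smallskip

Theorem~\ref{helly} will be deduced from the following more precise statement.

\begin{theorem}\label{main}
In the local case the following four numbers are equal:
\begin{itemize}
\item[$h_1$:] the rank $\rk(X,\Delta,x)$;
\item[$h_2$:] the largest number of marked components of a Fano model;
\item[$h_3$:] the least $h$ such that {\rm (\ref{few})} holds for all finite
families of ideals;
\item[$h_4$:] the largest number of nonzero coordinates of a vertex of an
LCT-polytope $P(\fa_1,\ldots,\fa_r)$.
\end{itemize}
\end{theorem}

We will use the following description of special valuations. It is contained in
\cite[Theorem~4.2]{LXZ} in the global case and in \cite[Theorem~4.1]{XZ} in the
local case.

\begin{theorem}\label{fg}
Let $v$ be a quasi-monomial valuation, centered at $x$ in the local case.

{\rm (a)} Let $\pi\colon Y\to X$ be a log resolution of $(X,\Delta)$, and let
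$E$ be a reduced divisor that has simple normal crossings together with the
exceptional locus and $\pi_*^{-1}\Delta$. Let $\Gamma\geq 0$ be such that
$(X,\Delta+\Gamma)$ is log canonical and $K_X+\Delta+\Gamma\sim_{\QQ}0$.
Suppose that $\pi_*^{-1}\Gamma\geq G$ for an effective ample $\QQ$-divisor $G$
containing no stratum of $E$. If $v$ is monomial on $(Y,E)$ and is a log
canonical place of $(X,\Delta+\Gamma)$, then $v$ is special.

{\rm (b)} In the local case, $v$ is special if and only if it is a log
canonical place of a Koll\'ar model. This is a projective birational morphism
$\pi\colon Y\to X$, an isomorphism away from $x$, such that $E=\pi^{-1}(x)$
with its reduced structure is a divisor, $(Y,\pi_*^{-1}\Delta+E)$ is qdlt, and
$-(K_Y+\pi_*^{-1}\Delta+E)$ is ample.
\end{theorem}

The qdlt condition means that the pair is log canonical, and is simplicial
toroidal at the generic point of each log canonical center. In particular, the
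components of $E$ are $\QQ$-Cartier at these points. Moreover, the rational
rank of a log canonical place is at most the number of components of $E$.

We begin with two lemmas on Fano models.

\begin{lemma}\label{simplex}
Let $E_1,\ldots,E_k$, with $k\geq 1$, be the marked components of a Fano model
$(Y,\Theta)$. Then $S=E_1\cap\cdots\cap E_k$ is nonempty, and in the local case
$x\in\pi(S)$.
\end{lemma}

\begin{proof}
Suppose that this fails. After shrinking $X$ in the local case, we may assume
that $S=\emptyset$ and that $\Theta=\sum_iE_i+\Theta'$, where all coefficients
of $\Theta'$ are less than $1$. The divisor $N=-\lfloor\Theta'\rfloor$ is
effective and has no $E_i$ as a component. It is exceptional, because
$\Theta\geq\Delta_Y$ and $\Delta\geq 0$.

For $I\subseteq\{1,\ldots,k\}$ we have
$$N-\sum_{i\in I}E_i=K_Y+\Big(\{\Theta'\}+(1-\delta)\sum_{i\notin I}E_i\Big)
+\Big(-(K_Y+\Theta)+\delta\sum_{i\notin I}E_i\Big).$$
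The last term is ample for small rational $\delta>0$. By the Kawamata--Viehweg
vanishing theorem, $\cO_Y(N-\sum_{i\in I}E_i)$ has no higher cohomology. Since
$S=\emptyset$, the Koszul complex
$$0\to\cO_Y\Big(N-\sum_iE_i\Big)\to\cdots\to\bigoplus_i\cO_Y(N-E_i)
\to\cO_Y(N)\to 0$$
is exact, and it remains exact on global sections.

As $N$ is effective and exceptional, $H^0(Y,\cO_Y(N))=H^0(X,\cO_X)$. We can
therefore write $1=\sum_ig_i$, where $g_i$ is a regular function on $X$
vanishing along $\pi(E_i)$. In the local case all $g_i$ vanish at $x$, and in
the global case they are zero. This is a contradiction.
\end{proof}

\begin{lemma}\label{valuation}
Let $(Y,\Theta)$ be a Fano model with $k\geq 1$ marked components. In the local
case, assume that they all lie in $\pi^{-1}(x)$. Then there is a special
valuation of rational rank $k$.
\end{lemma}

\begin{proof}
Let $E$ be the sum of the marked components. Choose $l\geq 2$ such that
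$-l(K_Y+\Theta)$ is a very ample integral divisor, and let $lG$ be a general
member of the corresponding linear system. Then $G$ has no exceptional
component and contains no stratum of $E$. The divisor $\Theta+G$ has simple
normal crossing support and coefficients at most $1$.

Put $\Gamma=\pi_*(\Theta-\Delta_Y+G)$, so that $\Gamma\geq 0$ and
$\pi_*^{-1}\Gamma\geq G$. Since $l(K_Y+\Theta+G)$ is the divisor of a rational
function, we have $K_X+\Delta+\Gamma\sim_{\QQ}0$ and
$$K_Y+\Theta+G=\pi^*(K_X+\Delta+\Gamma).$$
Thus $(X,\Delta+\Gamma)$ is log canonical.

By Lemma~\ref{simplex} the components of $E$ meet. At the generic point of a
component of their intersection, take the monomial valuation $v$ with $k$
positive weights that are linearly independent over $\QQ$. It has rational rank
$k$, it is a log canonical place of $(X,\Delta+\Gamma)$, and in the local case
it is centered at $x$. Hence $v$ is special by Theorem~\ref{fg}(a).
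\end{proof}

For the rest of this section we are in the local case. The next lemma
approximates an LCT-polytope by one whose vertices come from Fano models.

\begin{lemma}\label{program}
Let $P=P(\fa_1,\ldots,\fa_r)$ and $0<\eta<1$. There is a rational polytope $P'$
with $(1-\eta)P\subseteq P'\subseteq P$ and with the following properties.

{\rm (i)} If a vertex of $P'$ has $k$ nonzero coordinates, then there is a Fano
model with at least $k$ marked components. If all $\fa_i$ are $\fm$-primary,
then all its marked components lie in $\pi^{-1}(x)$.

{\rm (ii)} We have
$(1-\eta)\lct(\fa_1+\cdots+\fa_r)\leq\max_{t\in P'}|t|$.
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to X$ be a log resolution of $(X,\Delta)$ and of the $\fa_i$,
and write $\fa_i\cO_Y=\cO_Y(-F_i)$. Let $D_1,\ldots,D_s$ be the components of
the corresponding simple normal crossing divisor. After shrinking $X$, we may
assume that $x\in\pi(D_j)$ for all $j$. The polytope $P$ is then defined by the
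inequalities attached to the $D_j$.

Let $Q=\sum_jq_jD_j$ be effective with $-Q$ ample. Choose a rational
$\epsilon>0$ such that $\epsilon q_j\leq\eta A(D_j)$ for all $j$. We define
$P'\subseteq\RR^r_{\geq 0}$ by
\begin{equation}\label{constraints}
\sum_it_i\ord_{D_j}(\fa_i)\leq A(D_j)-\epsilon q_j,\qquad 1\leq j\leq s.
\end{equation}
The choice of $\epsilon$ gives $(1-\eta)P\subseteq P'\subseteq P$.

For a rational point $t\in P'$ put
$$\Theta_t=\Delta_Y+\epsilon Q+\sum_it_iF_i.$$
The inequalities (\ref{constraints}) say that the coefficients of $\Theta_t$
are at most $1$. Each $-F_i$ is globally generated, so $-(\Theta_t-\Delta_Y)$
is ample. Thus $(Y,\Theta_t)$ is a Fano model. Its marked components are those
$D_j$ for which (\ref{constraints}) is an equality.

At a vertex $t$ of $P'$, at least $r$ of the defining inequalities are
equalities. If $t$ has $k$ nonzero coordinates, only $r-k$ of these have the
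form $t_i=0$. Hence there are at least $k$ marked components. Since the right
hand side of (\ref{constraints}) is positive, every marked component lies in
the support of some $F_i$. This proves (i).

For (ii), let $t$ be a vertex of $P'$ at which $|t|$ is largest. Linear
programming duality gives rational numbers $y_j\geq 0$, with $y_j=0$ unless
$D_j$ is marked for $\Theta_t$, such that
$$\sum_jy_j\ord_{D_j}(\fa_i)\geq 1\ \text{ for all }i,\qquad
\sum_jy_j\big(A(D_j)-\epsilon q_j\big)=|t|.$$
By Lemma~\ref{simplex}, the intersection of the $D_j$ with $y_j>0$ has a
component whose image contains $x$. Let $v$ be the monomial valuation with
weights $y_j$ at its generic point. It is a multiple of a divisorial valuation.
We have $v(\fa_i)\geq 1$ for every $i$, hence $v(\sum_i\fa_i)\geq 1$. Therefore
$$\lct(\fa_1+\cdots+\fa_r)\leq A(v)=\sum_jy_jA(D_j)\leq\frac{|t|}{1-\eta}.
\qedhere$$
\end{proof}

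\begin{remark}\label{approximation}
If $t\in P(\fa_1,\ldots,\fa_r)$ is nonzero and $I=\{i\mid t_i>0\}$, then the
definitions give
\begin{equation}\label{easy}
|t|\leq\lct\Big(\sum_{i\in I}\fa_i\Big)\leq\lct(\fa_1+\cdots+\fa_r).
\end{equation}
Together with Lemma~\ref{program}(ii), this recovers the known formula
(\ref{summation}) for klt pairs. In particular
$\lct(\fa+\fb)\leq\lct(\fa)+\lct(\fb)$. As in \cite{Mus}, this allows
approximation by zero dimensional ideals:
\begin{equation}\label{madic}
\lct(\fa)\leq\lct(\fa+\fm^p)\leq\lct(\fa)+\frac{\lct(\fm)}{p}.
\end{equation}
\end{remark}

We now go in the opposite direction and construct ideals from a model. The
statement is phrased so as to cover both Fano models and Koll\'ar models.

\begin{lemma}\label{construction}
Let $\pi\colon Y\to X$ be projective and birational, with $Y$ normal. Let $M$
be an effective $\QQ$-Cartier $\QQ$-divisor such that $-M$ is ample and
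$(Y,\Delta_Y+M)$ is sub-log canonical. Let $E_1,\ldots,E_k$, with $k\geq 2$, be
distinct prime divisors with coefficient $1$ in $\Delta_Y+M$ whose images
contain $x$. Suppose that they are $\QQ$-Cartier on an open set $U$ that meets
every log canonical center of $(Y,\Delta_Y+M)$. Then there are ideals
$\fa_1,\ldots,\fa_k$ such that
$$\lct(\fa_1+\cdots+\fa_k)>\lct\Big(\sum_{j\neq i}\fa_j\Big)
\quad\text{for every }i.$$
\end{lemma}

\begin{proof}
Note that $E_i$ has coefficient $A(E_i)>0$ in $M$. Choose $d\geq 1$ such that
all $dE_i$ are Cartier on $U$, and put
$$T_j=d(E_1+\cdots+E_k)-dkE_j.$$
We have $\sum_jT_j=0$.

Let $\mu\colon W\to Y$ be a common log resolution of $\Delta_Y$, of $M$ and of
the fractional ideals $\cO_Y(-T_j)$. Write $\cO_Y(-T_j)\cO_W=\cO_W(-T'_j)$ and
$F=\sum_jT'_j$. The divisor $F$ is zero over $U$. A prime divisor with
coefficient $1$ in $\Delta_W+\mu^*M$ maps onto a log canonical center, so it is
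not a component of $F$. It follows that for large $l$ all coefficients of
\begin{equation}\label{average}
\Delta_W+\mu^*M+\frac{1}{kl}F
\end{equation}
are at most $1$.

Take $l$ also so large and divisible that $lM$ is Cartier, that each $lM+T_j$
is effective and contains all the $E_i$, and that each sheaf
$$\cO_Y(-lM-T_j)=\cO_Y(-T_j)\otimes\cO_Y(-lM)$$
is globally generated. Its global sections form a nonzero ideal
$\fa_j\subseteq\fm$, and $\fa_j\cO_W=\cO_W(-l\mu^*M-T'_j)$.

The bound on (\ref{average}) says that $\frac{1}{kl}(1,\ldots,1)$ lies in
$P(\fa_1,\ldots,\fa_k)$. Hence $\lct(\sum_j\fa_j)\geq 1/l$ by (\ref{easy}). On
the other hand, $\ord_{E_i}(\fa_j)=lA(E_i)+d$ for $j\neq i$, and so
$$\lct\Big(\sum_{j\neq i}\fa_j\Big)\leq\frac{A(E_i)}{lA(E_i)+d}<\frac{1}{l}.
\qedhere$$
\end{proof}

These lemmas combine as follows.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{simplex} we have $h_2\leq n$. We first show that
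$h_4\leq h_2$. Let $P$ be an LCT-polytope and let $P_0$ be the compact set of
its points with at most $h_2$ nonzero coordinates. The vertices of the polytope
$P'$ in Lemma~\ref{program} lie in $P_0$. Thus the convex hull of $P_0$
contains $(1-\eta)P$ for every $\eta\in(0,1)$. This convex hull is closed, so
it is equal to $P$, and every vertex of $P$ lies in $P_0$.

The maximum in (\ref{summation}) is attained at a vertex. Applying (\ref{easy})
to this vertex gives $h_3\leq h_4$. Lemma~\ref{construction}, applied to a Fano
model with $M=\Theta-\Delta_Y$ and $U=Y$, gives $h_2\leq h_3$. We conclude that
$h_2=h_3=h_4$.

Next we show that $h_1\leq h_3$, and we may assume that $h_1\geq 2$. By
Theorem~\ref{fg}(b) there is a Koll\'ar model whose divisor $E$ has components
$E_1,\ldots,E_k$ with $k\geq h_1$. If $M=\sum_iA(E_i)E_i$, then
$\Delta_Y+M=\pi_*^{-1}\Delta+E$ and $-M$ is ample. Lemma~\ref{construction}
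applies and gives $k\leq h_3$.

It remains to prove (\ref{few}) with $h=h_1$. Suppose first that the $\fa_i$
are $\fm$-primary. By Lemmas~\ref{program}(i) and~\ref{valuation}, the vertices
of $P'$ have at most $h_1$ nonzero coordinates. The argument of the first
paragraph gives the same bound for the vertices of $P$, and (\ref{few}) follows
from (\ref{summation}) and (\ref{easy}). For arbitrary ideals, we apply this
case to the $\fa_i+\fm^p$ and use (\ref{madic}):
\begin{align*}
\lct\Big(\sum_i\fa_i\Big)&\leq\lct\Big(\sum_i\fa_i+\fm^p\Big)
=\max_{1\leq |I|\leq h_1}\lct\Big(\sum_{i\in I}\fa_i+\fm^p\Big)\\
&\leq\max_{1\leq |I|\leq h_1}\lct\Big(\sum_{i\in I}\fa_i\Big)
+\frac{\lct(\fm)}{p}.
\end{align*}
Letting $p$ go to infinity gives one inequality in (\ref{few}), and the other
is trivial. Hence $h_3\leq h_1$.
\end{proof}

The first two results of the Introduction now follow.

\begin{proof}[Proof of Theorem~\ref{helly}]
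Since $h_1=h_3$, only the assertion on principal ideals needs an argument.
Suppose that (\ref{few}) holds for principal ideals with some integer $h'$.
Apply it to the union of finite sets of generators of the $\fa_i$. Any $h'$ of
these generators lie in a sum of at most $h'$ of the $\fa_i$. Thus (\ref{few})
holds with $h'$ for all ideals, and $h'\geq h_3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{extreme}]
The condition on thresholds in (i) is equivalent to $h_3=1$. If $h_1\geq 2$,
there is a Koll\'ar model with at least two components. By
Theorem~\ref{fg}(b) each of them defines a special valuation, so the
singularity is not weakly exceptional.

Conversely, suppose that $h_4=1$ and let $E$ and $F$ be Koll\'ar components.
Let $\pi\colon Y\to X$ be the plt blow-up with exceptional divisor $E$, and put
$\fa=\pi_*\cO_Y(-lE)$ for $l$ large and divisible. Then $\fa\cO_Y=\cO_Y(-lE)$.
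Since $(Y,\pi_*^{-1}\Delta+E)$ is plt, $E$ is the only divisor computing
$\lct(\fa)$. Choose $\fb$ in the same way for $F$.

As $h_4=1$, the polygon $P(\fa,\fb)$ is the triangle with vertices $(0,0)$,
$(\lct(\fa),0)$ and $(0,\lct(\fb))$. The side joining the last two vertices is
defined by some divisor over $X$. This divisor computes both thresholds, so
$E=F$. This proves (i).

If functions as in (ii) exist, then $h_1=h_3\geq n$. If $h_1=n$, then by
Theorem~\ref{helly} there is a family of functions whose threshold is attained
by $n$ of them, but not by any $n-1$. These $n$ functions have the required
property.
\end{proof}

\begin{remark}
Du Val singularities of type $A$ are toric and have rank $2$. Those of types
$D$ and $E$ are weakly exceptional and have rank $1$. A singularity of type $D$
does carry a log canonical boundary with a one-dimensional dual complex. Thus
the number $h$ in Theorem~\ref{helly} can be strictly smaller than one plus the
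largest regularity of a log canonical boundary.
\end{remark}

\section{Complexity and torus actions}

To construct degenerations from a boundary of small complexity, we repeat the
argument of Lemma~\ref{program}. This time the coefficients of the boundary
vary within a fixed linear equivalence class.

\begin{proof}[Proof of Theorem~\ref{degeneration}]
We treat the two cases together. Write $B=\sum_{i=1}^rb_iB_i$, and for
$t\in\RR^r$ put $B(t)=\sum_it_iB_i$. Let $V\subseteq\RR^r$ be the span of the
integral vectors $t$ for which $B(t)$ is principal (near $x$, in the local
case). It has codimension $\rho$. In the local case we shrink $X$ so that
$(X,\Delta+B)$ is log canonical and so that a spanning set of these divisors is
principal on $X$.

Choose a rational $\delta\in(0,1)$ with
$\lceil(1-\delta)|B|\rceil=\lceil|B|\rceil$, and put
$$t^0=(1-\delta)(b_1,\ldots,b_r),\qquad L=t^0+V.$$
For $t\in L$ the divisor $B(t)$ is $\RR$-Cartier. If $t$ is rational, then
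$B(t)\sim_{\QQ}(1-\delta)B$. The pair $(X,\Delta+(1-\delta)B)$ is klt. In the
global case $-(K_X+\Delta+(1-\delta)B)$ is ample, being the sum of an ample
divisor and a nef one.

Let $\pi\colon Y\to X$ be a log resolution of $(X,\Delta+B)$, with $Q$ as
before. In the local case we shrink $X$ again, so that the image of each
component of the simple normal crossing divisor contains $x$. For $t\in L$ put
$$\Theta_t=\Delta_Y+\epsilon Q+\pi^*B(t).$$
We fix a rational $\epsilon>0$ so small that the coefficients of $\Theta_{t^0}$
are less than $1$ and $-(K_Y+\Theta_{t^0})$ is ample.

Let $P'$ be the set of $t\in L\cap\RR^r_{\geq 0}$ such that all coefficients of
$\Theta_t$ are at most $1$. These coefficients are rational affine functions of
$t$. The strict transform of a component of $B_i$ has coefficient at least
$t_i$, so $t_i\leq 1$ on $P'$. Thus $P'$ is a rational polytope containing
$t^0$, and $(Y,\Theta_t)$ is a Fano model for each rational $t\in P'$.

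Take a vertex $t$ of $P'$ with $|t|\geq|t^0|$. Let $e$ be the number of its
nonzero coordinates and $k$ the number of marked components of $\Theta_t$. At a
vertex, at least $\dim L=r-\rho$ of the defining inequalities are equalities.
Hence $(r-e)+k\geq r-\rho$, and we obtain
$$(1-\delta)|B|\leq|t|\leq e\leq\rho+k.$$
By the choice of $\delta$, this gives $k\geq|B|-\rho$.

Finally, the rank is at least $k$. This is trivial if $k=0$. Otherwise it
follows from Lemma~\ref{valuation} in the global case, and from the equality
$h_1=h_2$ of Theorem~\ref{main} in the local case.
\end{proof}

\bigskip

We turn to Calabi--Yau boundaries on arbitrary normal projective varieties. In
place of Lemma~\ref{simplex} we use the following special case of
\cite[Theorem~1.1]{FS} (see also \cite{Bir}).

\begin{theorem}\label{connectedness}
Let $Y$ be a normal projective variety and $D$ an effective $\QQ$-divisor such
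that $-(K_Y+D)$ is $\QQ$-Cartier and nef. If the non-klt locus of $(Y,D)$ is
disconnected, then $(Y,D)$ is log canonical.
\end{theorem}

We also use the standard properties of a dlt pair $(Y,D)$ from
\cite[\S 4.2]{Kol}. Its log canonical centers are the components of the
intersections of components of $\lfloor D\rfloor$. Near the generic point of
such a center, $Y$ is smooth and $D=\lfloor D\rfloor$ has simple normal
crossings. If $E$ is a component of $\lfloor D\rfloor$, then $E$ is normal and
adjunction gives a dlt pair $(E,D_E)$. The log canonical centers of $(E,D_E)$
are those of $(Y,D)$ that are strictly contained in $E$.

\begin{proposition}\label{propagation}
Let $(Y,D)$ be a projective dlt pair, where $D$ is a $\QQ$-divisor and
$K_Y+D\equiv 0$. Let $G$ be a numerically trivial $\QQ$-Cartier $\QQ$-divisor
with $\Supp G\subseteq\Supp D$. If some minimal log canonical center is not
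contained in $\Supp G$, then no log canonical center is contained in $\Supp G$.
\end{proposition}

\begin{proof}
Call a log canonical center \emph{good} if it is not contained in $\Supp G$.
Equivalently, $G$ has coefficient zero along every component of
$\lfloor D\rfloor$ containing it. We argue by induction on $\dim Y$.

Let $E$ be a component of $\lfloor D\rfloor$ containing a good minimal center
$S$. We claim that all centers contained in $E$ are good. This is clear if
$S=E$, which is always the case when $\dim Y=1$. Suppose that $S\neq E$.

Since $E\not\subseteq\Supp G$, the restriction $G|_E$ is a numerically trivial
$\QQ$-Cartier divisor. Each of its components lies on a component of $D-E$, and
so has positive coefficient in the different $D_E$. Moreover, $S$ is a minimal
center of $(E,D_E)$ that is not contained in $\Supp(G|_E)$. By induction,
$G|_E$ has coefficient zero along every component of $\lfloor D_E\rfloor$.

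If $E'$ is another component of $\lfloor D\rfloor$ that meets $E$, then each
component of $E\cap E'$ is a component of $\lfloor D_E\rfloor$. Near its
generic point we have $D=E+E'$, with normal crossings. The coefficient of
$G|_E$ there is thus the coefficient of $G$ along $E'$, and the latter must be
zero. This proves the claim.

With $E$ and $E'$ as above, $E\cap E'$ contains a minimal center, which is good
by the claim. Hence the claim applies to $E'$ as well. Repeating this, we find
a connected component $C$ of $\lfloor D\rfloor$ along whose irreducible
components $G$ has coefficient zero.

Suppose that $G$ has nonzero coefficient along some component $F$ of
$\lfloor D\rfloor$. Then $F$ is disjoint from $C$. After changing the sign of
$G$, we may assume that this coefficient is positive. For small rational
$\epsilon>0$, the divisor $D+\epsilon G$ is effective and
$K_Y+D+\epsilon G\equiv 0$. The non-klt locus of $(Y,D+\epsilon G)$ is
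contained in $\lfloor D\rfloor$ and contains both $C$ and $F$, so it is
disconnected. But $F$ has coefficient greater than $1$, which contradicts
Theorem~\ref{connectedness}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CY}]
The vectors $t\in\RR^r$ such that $K_X+\sum_it_iB_i$ is $\RR$-Cartier and
numerically trivial form a rational affine subspace, possibly empty. On this
subspace, log canonicity is given by finitely many rational inequalities, read
off a fixed log resolution. Since $0\leq t_i\leq 1$, the Calabi--Yau boundaries
form a rational polytope.

Let $B$ be a vertex, with $e$ components. Let $V$ be the $\QQ$-vector space of
numerically trivial $\QQ$-Cartier divisors supported on $\Supp B$. We have
$\dim V\geq e-\rho$, so it is enough to show that $\dim V\leq\reg(X,B)+1$.

Take a dlt modification $\pi\colon Y\to X$ (see \cite[Theorem~1.34]{Kol}), with
$K_Y+D=\pi^*(K_X+B)$. All exceptional divisors have coefficient $1$ in $D$.
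Hence $\Supp\pi^*G\subseteq\Supp D$ for every $G\in V$. If $(X,B)$ is not klt,
fix a minimal log canonical center $S$ of $(Y,D)$ and let $E_1,\ldots,E_k$ be
the components of $\lfloor D\rfloor$ containing it. If $(X,B)$ is klt, put
$k=0$. In both cases $k\leq\reg(X,B)+1$. We show that the linear map
$$V\longrightarrow\QQ^k,\qquad
G\longmapsto\big(\ord_{E_1}(G),\ldots,\ord_{E_k}(G)\big)$$
is injective.

Let $G$ be in the kernel. Then $\Supp\pi^*G$ contains no log canonical center
of $(Y,D)$. This is trivial in the klt case. Otherwise it does not contain $S$,
and Proposition~\ref{propagation} applies. Therefore
$(Y,D\pm\epsilon\pi^*G)$ is log canonical for small $\epsilon>0$, and both
$B+\epsilon G$ and $B-\epsilon G$ are Calabi--Yau boundaries. Since $B$ is a
vertex, $G=0$.
\end{proof}

In the next statement, the number $\rho$ in the definition of the complexity is
computed from the components of $B$ as in Theorem~\ref{CY}.

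\begin{corollary}\label{coregularity}
Let $B$ be a Calabi--Yau boundary of complexity $c$ on a normal projective
variety $X$ of dimension $n$. Then there is a rational Calabi--Yau boundary
$B'$, with $\Supp B'\subseteq\Supp B$ and $|B'|\geq|B|$, whose coregularity is
at most $c$.
\end{corollary}

\begin{proof}
Take a vertex $B'$ of the polytope of Calabi--Yau boundaries supported on $B$
such that $|B'|\geq|B|$. Its coefficients are at most $1$, so Theorem~\ref{CY}
gives
$$|B|\leq|B'|\leq\rho+\reg(X,B')+1.$$
Hence $n-1-\reg(X,B')\leq n+\rho-|B|=c$.
\end{proof}

\begin{remark}
One cannot always take $B'=B$. Four points on ${\mathbb P}^1$ with coefficient
$1/2$ have complexity $0$ and coregularity $1$. The bound in Theorem~\ref{CY}
is attained for every value of the regularity. To see this, take the product of
an abelian variety and a smooth projective toric variety, with the pull-back of
the toric boundary.
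\end{remark}

\begin{remark}
Suppose that $X$ is $\QQ$-factorial and $c=0$, and write $B$ as a convex
combination of vertices, with positive weights. Each of them has at most
$n+\rho$ components, while $|B|=n+\rho$. Hence each is reduced and has exactly
$n+\rho$ components. By \cite{BMSZ} they are toric boundaries, and we recover
in this case the decomposition of Enwright and Figueroa \cite{EF}.
\end{remark}

\begin{thebibliography}{BMSZ}

\bibitem[Bir]{Bir} C.~Birkar, \emph{On connectedness of non-klt loci of
singularities of pairs}, J. Differential Geom. \textbf{126} (2024).

\bibitem[BMSZ]{BMSZ} M.~V.~Brown, J.~McKernan, R.~Svaldi and H.~R.~Zong,
\emph{A geometric characterization of toric varieties}, Duke Math. J.
\textbf{167} (2018), 923--968.

\bibitem[dFKX]{dFKX} T.~de Fernex, J.~Koll\'ar and C.~Xu, \emph{The dual
complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.

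\bibitem[EF]{EF} J.~Enwright and F.~Figueroa, \emph{Log Calabi--Yau pairs of
complexity zero and arbitrary index}, arXiv:2411.05343.

\bibitem[FS]{FS} S.~Filipazzi and R.~Svaldi, \emph{On the connectedness
principle and dual complexes for generalized pairs}, Forum Math. Sigma
\textbf{11} (2023), e33.

\bibitem[JM]{JM} S.-Y.~Jow and E.~Miller, \emph{Multiplier ideals of sums via
cellular resolutions}, Math. Res. Lett. \textbf{15} (2008), 359--373.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model
program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[LM]{LM} A.~Libgober and M.~Musta\c{t}\u{a}, \emph{Sequences of
LCT-polytopes}, Math. Res. Lett. \textbf{18} (2011), 733--746.

\bibitem[LX]{LX} C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar
components}, J. Eur. Math. Soc. \textbf{22} (2020), 2573--2627.

\bibitem[LXZ]{LXZ} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for
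valuations computing stability thresholds and applications to K-stability},
Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[MM]{MM} M.~Mauri and J.~Moraga, \emph{Birational complexity and dual
complexes}, arXiv:2402.10136.

\bibitem[Mor]{Mor} J.~Moraga, \emph{Coregularity of Fano varieties},
arXiv:2206.10834.

\bibitem[MS]{MS} J.~Moraga and R.~Svaldi, \emph{A geometric characterization of
toric singularities}, arXiv:2108.01717.

\bibitem[Mus]{Mus} M.~Musta\c{t}\u{a}, \emph{The multiplier ideals of a sum of
ideals}, Trans. Amer. Math. Soc. \textbf{354} (2002), 205--217.

\bibitem[OC]{OC} \emph{Optimal complements of Fano varieties}, preprint,
arXiv:2612.43297.

\bibitem[Pro]{Pro} Yu.~G.~Prokhorov, \emph{Blow-ups of canonical
singularities}, in: Algebra (Moscow, 1998), de Gruyter, 2000, 301--317.

\bibitem[Sho]{Sho} V.~V.~Shokurov, \emph{Complements on surfaces}, J. Math.
Sci. \textbf{102} (2000), 3876--3932.

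\bibitem[Tak]{Tak} S.~Takagi, \emph{Formulas for multiplier ideals on singular
varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

\bibitem[XZ]{XZ} C.~Xu and Z.~Zhuang, \emph{Stable degenerations of
singularities}, J. Amer. Math. Soc. \textbf{38} (2025), 585--626.

\end{thebibliography}

\end{document}
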